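\documentclass[]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Lo}{\mathsf{L}}
\newcommand{\Up}{\mathsf{U}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Arg}{Arg}

\title{Long-time asymptotics for the semi-discrete derivative NLS system with large complex data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The semi-discrete derivative NLS system is analyzed as $t\to+\infty$ for complex potentials of any size, with no symmetry between the two potentials. For data decaying faster than exponentially, an explicit asymptotic formula is proved near every ray $n/t=\xi$ outside a discrete set. Nothing is assumed about the bound states, their multiplicities, the spectral singularities, or the winding of the scattering coefficients. Inside the light cone the formula also holds for rapidly decaying data without spectral singularities. It shows that an unpaired bound state forms a soliton with a stationary point of the phase, and that the continuous spectrum alone can create nondecaying fronts of width $t/\log t$. Finally, a sharp dichotomy is established. For almost all finitely supported data the solution is global, and its supremum norm either tends to zero or grows at least like a power of $t$, according to an explicit spectral criterion.
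\end{abstract}

\section{Introduction}
\label{sec1}

This paper is concerned with the behavior as $t\to+\infty$ of solutions to the semi-discrete derivative NLS (nonlinear Schr\"odinger) system
\begin{equation}\label{1.1}
\begin{cases}
i\dot q_n+\dfrac{q_{n+1}}{1-q_{n+1}r_{n+1}}-\dfrac{q_n}{1-q_nr_n}-\dfrac{q_n}{1+q_nr_{n+1}}+\dfrac{q_{n-1}}{1+q_{n-1}r_n}=0,\\[3mm]
i\dot r_n-\dfrac{r_{n+1}}{1+q_nr_{n+1}}+\dfrac{r_n}{1+q_{n-1}r_n}+\dfrac{r_n}{1-q_nr_n}-\dfrac{r_{n-1}}{1-q_{n-1}r_{n-1}}=0.
\end{cases}
\end{equation}
Here $n\in\Z$, the dot stands for $d/dt$, and $q_n,r_n$ are independent complex unknowns. The initial data are always taken to be \emph{admissible}, meaning that
\begin{equation}\label{1.2}
1-q_nr_n\ne0,\quad 1+q_nr_{n+1}\ne0,\qquad n\in\Z.
\end{equation}
The associated linear system is $\Psi_n=z^{-1}L_n(z^2)\Psi_{n+1}$, where
\begin{equation}\label{1.3}
L_n(w):=\begin{bmatrix}w&(w-1)q_n\\ wr_n&1+(w-1)q_nr_n\end{bmatrix}.
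\end{equation}
We use $w=z^2$ as the spectral parameter and write $\T$ for the unit circle.

Tsuchida \cite{T02,T12} introduced \eqref{1.1} as a discretization of the Kaup--Newell system and gave an inverse scattering method for it. Aktosun and Ercan \cite{AE} developed the direct and inverse theory with bound states of any multiplicities, derived a Marchenko system, and obtained the reflectionless solutions in closed form. This leaves open what a general solution does. For an integrable dispersive equation one expects a sum of solitons and decaying radiation. We show that the answer for \eqref{1.1} is different, and we determine it.

The difference arises because the two transmission coefficients $1/a$ and $1/\bar a$ are unrelated. (As in \cite{AE}, a bar is only a label and never means complex conjugation.) The bound states inside and outside $\T$ need not come in pairs. The function $a\bar a$ is complex on $\T$, where it may wind around the origin or vanish. Its zeros on $\T$ are called spectral singularities. We consider two classes of initial data:
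\begin{enumerate}
\item[(A)] $q_n$ and $r_n$ decay faster than every exponential as $n\to\pm\infty$;
\item[(B)] $q_n$ and $r_n$ decay faster than every power of $|n|$, and there are no spectral singularities.
\end{enumerate}
Class (A) contains all admissible finitely supported data and involves no spectral assumption.

Our main result is Theorem~\ref{main}. It expresses $q_n$ and $r_n$ for large $t$ through an explicit finite matrix built from the bound states and the two stationary points of the phase. It has the following consequences.
\begin{enumerate}
\item[(i)] Inside the light cone $|n|<2t$, the radiation consists of two waves. Their amplitudes are powers of $t$ whose exponents depend on the ray and can be arbitrarily large.
\item[(ii)] On certain rays the two waves resonate. They then form a front of width at least of order $t/\log t$, in which $q_{n-1}r_n$ does not decay. This occurs even without bound states.
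\item[(iii)] An unpaired bound state forms a soliton whose second spectral parameter is a stationary point. Outside the light cone this changes the speed of the soliton.
\item[(iv)] For almost all finitely supported data the solution is global. It tends to zero uniformly in $n$ if there are no bound states and $a\bar a$ takes no negative value on $\T$. In every other case its supremum norm grows at least like a power of $t$.
\end{enumerate}
In particular, resolution into bounded solitons and decaying radiation fails for almost every finitely supported datum that has a bound state.

The asymptotic formula does not cover certain exceptional rays, which always include $n/t=0,\pm2$. For class (A) they form a discrete set, unless one potential vanishes and \eqref{1.1} is linear. The formula also excludes small neighborhoods of the singularities of its own leading term. The statement (iv) concerns the whole lattice.

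We know of no earlier long-time result for \eqref{1.1}. The nonlinear steepest descent method of Deift and Zhou \cite{DZ} was applied to the Ablowitz--Ladik equation by Yamane \cite{Y1,Y2} and by Chen, Fan, and Wang \cite{CFW}, who allow multiple poles. Jenkins, Liu, Perry, and Sulem \cite{JLPS} proved soliton resolution for the continuous derivative NLS equation with generic data. In those problems a conjugation symmetry pairs the bound states and makes $a\bar a$ positive. The closest results without this symmetry concern nonlocal equations. For the nonlocal NLS equation with decaying data, Rybalko and Shepelsky \cite{RS1} assume that there are no eigenvalues or spectral singularities and that $|\arg a\bar a|<\pi$; see \cite{HFX} for the nonlocal mKdV equation. Li, Yang, and Fan \cite{LYF} keep the bound on the argument and allow simple eigenvalues, equal in number in the two half planes. For a family of step-like data, larger winding is treated in \cite{RS2} under hypotheses that tie it to the eigenvalues. Special solutions of unreduced systems have also been analyzed in the study of quantum correlation functions \cite{IIKS,K}.

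Our method attaches an integer, called a charge, to each bound state and each stationary point. The charges sum to zero and are chosen together by maximizing a concave function. The individual ingredients are known. Reversing the triangularity at a pole goes back to \cite{DKKZ}. Integer shifts of local exponents were used by Deift, Its, and Krasovsky \cite{DIK} for Toeplitz determinants. The parabolic cylinder model is due to Its \cite{Its}. Our other local model uses the matrix of Fokas, Its, and Kitaev \cite{FIK} in the manner of Bertola and Lee \cite{BL}, and for class (B) we use the $\bar\partial$ method of \cite{MM}. The joint choice of the charges, combined with error estimates that respect diagonal conjugation, is what removes the spectral assumptions.

The paper is arranged in the following way. Section~\ref{sec2} represents the solution through a Riemann--Hilbert problem. Section~\ref{sec3} introduces the charges and states the asymptotic formula. The local problems are solved in Section~\ref{sec4}, and the formula is proved in Section~\ref{sec5}. We derive (i)--(iii) in Section~\ref{sec6} and (iv) in Section~\ref{sec7}.

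\section{The Jost solutions and the Riemann--Hilbert problem}
\label{sec2}

In this section we collect the facts we need from the direct problem and continue the solution to all times. We write $e_1,e_2$ for the standard basis of $\C^2$, $[x,y]$ for the determinant with columns $x,y$, and $e_{12},e_{21}$ for the off-diagonal matrix units. We also let
\[
\sigma_3:=\diag(1,-1),\qquad \Lo(f):=I+fe_{21},\qquad \Up(f):=I+fe_{12}.
\]

The right-hand side of \eqref{1.1} is an analytic vector field on the admissible pairs in $\ell^1$. Hence there is a unique maximal solution, and by Gronwall's inequality it keeps the decay required in (A) or (B). After removing the factors $z^{\pm n}$, the four Jost solutions of \cite{AE} are determined by
\[
\psi_n=L_n\psi_{n+1},\quad \bar\phi_n=L_n\bar\phi_{n+1},\quad
w\phi_n=L_n\phi_{n+1},\quad w\bar\psi_n=L_n\bar\psi_{n+1},
\]
with $(\bar\psi_n,\psi_n)\to I$ as $n\to+\infty$ and $(\phi_n,\bar\phi_n)\to I$ as $n\to-\infty$. They are smooth on $\T$. By \cite[Sections 2 and 3]{AE}, $\phi_n,\psi_n$ are holomorphic in $|w|<1$, and $\bar\phi_n,\bar\psi_n$ are holomorphic in $1<|w|\le\infty$. Moreover,
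\begin{equation}\label{2.1}
\phi_n(0)\parallel e_1,\qquad
\bar\psi_n(\infty)\parallel\begin{bmatrix}1\\r_n\end{bmatrix},\qquad
\bar\phi_n(\infty)\parallel\begin{bmatrix}-q_{n-1}\\1\end{bmatrix},
\end{equation}
with nonzero factors. The functions $a:=[\phi_n,\psi_n]$ and $\bar a:=[\bar\psi_n,\bar\phi_n]$ do not depend on $n$, and $a(0)=\prod(1-q_nr_n)$ and $\bar a(\infty)=\prod(1+q_nr_{n+1})$ are nonzero.

A direct calculation shows that \eqref{1.1} is equivalent to $\dot L_n=V_nL_n-L_nV_{n+1}$, where
\begin{align*}
V_n:={}&\frac{i(w-1)}{1+q_{n-1}r_n}\begin{bmatrix}1&q_{n-1}\\r_n&q_{n-1}r_n\end{bmatrix}
+i(w^{-1}-1)\begin{bmatrix}1&q_n/(1-q_nr_n)\\0&0\end{bmatrix}\\
&+i\left(\frac{r_n}{1+q_{n-1}r_n}-\frac{r_{n-1}}{1-q_{n-1}r_{n-1}}\right)e_{21}.
\end{align*}
Let
\[
E(w):=w^ne^{-it(w-2+1/w)}.
\]
Comparing limits as $n\to\pm\infty$, we see that $\psi_n,\bar\phi_n,\phi_n/E,\bar\psi_n/E$ satisfy both $\Phi_n=L_n\Phi_{n+1}$ and $\dot\Phi_n=V_n\Phi_n$. Therefore, on $\T$,
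\begin{equation}\label{2.2}
\phi_n=a\bar\psi_n+bE\psi_n,\qquad
\bar\phi_n=\bar a\psi_n+\bar bE^{-1}\bar\psi_n,\qquad a\bar a-b\bar b=1,
\end{equation}
with $a,\bar a,b,\bar b$ independent of $n$ and $t$. The reflection coefficients of the initial data are $R:=b/a$ and $\bar R:=\bar b/\bar a$. Since $L_n(1)=\Lo(r_n)$, we have
\begin{equation}\label{2.3}
\psi_n(1)=\bar\phi_n(1)=e_2,\qquad a(1)=\bar a(1)=1,\qquad \bar b(1)=0.
\end{equation}

We call the zeros of $a$ in $|w|<1$ the \emph{inner bound states}, and the zeros of $\bar a$ in $|w|>1$ the \emph{outer bound states}. The multiplicity of a bound state $p$ is denoted by $m_p$. In class (A) the series defining the Jost solutions converge for all $w\ne0,\infty$, so \eqref{2.2} is an identity between holomorphic functions on $\C\setminus\{0\}$. In both classes the number of bound states is finite.

In class (B) we define $b$ near an inner bound state $p$ as the polynomial of degree less than $m_p$ for which $\phi_n-bE\psi_n=O((w-p)^{m_p})$. It exists because $[\phi_n,\psi_n]=a$ and $\psi_n(p)\ne0$, and the two linear equations show that it is independent of $n$ and $t$. In the same way we define $\bar b$ near an outer bound state, using $\bar\phi_n-\bar bE^{-1}\bar\psi_n$. The Jost solutions do not vanish at $p$, so in both classes $R$, respectively $\bar R$, has a pole of exact order $m_p$ there.

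Choose a circle $|w|=\rho_0\ge1$ on which $a\bar a\ne0$, taking $\rho_0=1$ if there are no spectral singularities. Our \emph{Riemann--Hilbert problem} asks for a matrix $Y$ with $Y(\infty)=I$, given by meromorphic functions $Y_{\rm in}$ and $Y_{\rm out}$ inside and outside this circle, whose $L^2$ boundary values satisfy
\begin{equation}\label{2.4}
Y_{\rm in}\,\Lo(-RE)=Y_{\rm out}\,\Up(-\bar R/E).
\end{equation}
Poles of $Y_{\rm in}$ are allowed only at zeros of $a$, and the left-hand side of \eqref{2.4} must be holomorphic there. The same is required of $Y_{\rm out}$, $\bar a$, and the right-hand side. By Liouville's theorem a solution has determinant $1$ and is unique. In class (A) the common value in \eqref{2.4} continues holomorphically to $\C\setminus\{0\}$. Thus $Y_{\rm in}$ and $Y_{\rm out}$ continue meromorphically, and the choice of $\rho_0$ is immaterial.

The next theorem recovers the potentials from $Y$.

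\begin{theorem}\label{rec}
Assume that the initial data belong to class {\rm(A)} or {\rm(B)}. Then each $q_n$ and $r_n$ extends to a meromorphic function of $t\in\C$, and these functions satisfy \eqref{1.1}. With $\mathbf x:=Y_{\rm in}(0)e_1$ and $\mathbf y:=Y_{\rm in}(1)e_2$, we have
\begin{equation}\label{2.5}
q_{n-1}=\frac{\mathbf y_1\,[\mathbf x,\mathbf y]}{\mathbf x_1},\qquad
r_n=-\frac{\mathbf x_2}{\mathbf y_2\,[\mathbf x,\mathbf y]},
\end{equation}
whenever $Y$ exists and the denominators are nonzero.
\end{theorem}

\begin{proof}
On the maximal interval of existence, let $Y^\circ$ equal $(\phi_n/a,\psi_n)$ inside the circle and $(\bar\psi_n,\bar\phi_n/\bar a)$ outside. Then $\det Y^\circ=1$, and $Y=Y^\circ(\infty)^{-1}Y^\circ$ solves the problem. By \eqref{2.1}, we have $Y^\circ(0)e_1=\lambda e_1$, and the columns of $Y^\circ(\infty)$ are $\mu(1,r_n)^{\mathsf T}$ and $\nu(-q_{n-1},1)^{\mathsf T}$, where $\lambda\mu\nu\ne0$. Using \eqref{2.3} we get
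\[
\mathbf x=(\lambda\nu,\,-\lambda\mu r_n)^{\mathsf T},\qquad
\mathbf y=(\nu q_{n-1},\,\mu)^{\mathsf T},\qquad [\mathbf x,\mathbf y]=\lambda,
\]
which gives \eqref{2.5} with nonzero denominators.

Replace each pole condition by a triangular jump on a small circle. The problem then has smooth jumps of determinant $1$ on disjoint circles. Its singular integral operator is Fredholm of index zero, is entire in $t$, and is invertible exactly when $Y$ exists. It is invertible at $t=0$. By the analytic Fredholm theorem the right-hand sides in \eqref{2.5} are meromorphic in $t$, and \eqref{1.1} persists by analytic continuation.
\end{proof}

From now on the solution means this continuation. The following symmetry allows us to restrict attention to $n/t>-2$.

\begin{proposition}\label{refl}
The transformation $\tilde q_n:=q_{-n}$, $\tilde r_n:=-r_{1-n}$ preserves \eqref{1.1} and \eqref{1.2}. It replaces $a(w)$ and $\bar a(w)$ by $\bar a(1/w)$ and $a(1/w)$, respectively.
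\end{proposition}

\begin{proof}
The first statement follows by substitution. Write $L_n(w)=\Lo(r_n)G(q_n,w)$, where $G$ is upper triangular, and note that $G(q,w)^{-1}=G(q,1/w)$. If $\Phi_n=L_n(1/w)\Phi_{n+1}$, it follows that $\tilde\Phi_n:=\Lo(-r_{1-n})\Phi_{1-n}$ satisfies $\tilde\Phi_n=\tilde L_n(w)\tilde\Phi_{n+1}$. The map $\Phi\mapsto\tilde\Phi$ preserves determinants and takes $\bar\psi,\bar\phi,\phi,\psi$ at $1/w$ to the new $\phi,\psi,\bar\psi,\bar\phi$ at $w$.
\end{proof}

Suppose, for example, that $r_n=0$ for $n\ne0$ and that $q$ is finitely supported in $n\ge0$. Multiplying the matrices \eqref{1.3} gives
\begin{equation}\label{2.6}
a=1+(w-1)\,r_0\sum_{j\ge0}q_jw^j,\qquad \bar a=1.
\end{equation}
Every polynomial with $a(1)=1$ and $a(0)\ne0$ arises in this way. Thus unpaired bound states, multiple bound states, spectral singularities, and large winding all occur.

\section{The charges and the asymptotic formula}
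\label{sec3}

In this section we define the leading term and state the main theorem. Let $\xi:=n/t$, so that $E=e^{tF}$ with $F(w):=\xi\log w-i(w-2+1/w)$. We have
\begin{equation}\label{3.1}
\re F(\rho e^{i\theta})=\xi\log\rho+(\rho-\rho^{-1})\sin\theta .
\end{equation}
The \emph{velocity} of a bound state $p$ is
\[
v_p:=\frac{(|p|^{-1}-|p|)\sin(\arg p)}{\log|p|},\qquad\text{so that}\quad \re F(p)=(\xi-v_p)\log|p|.
\]
The stationary points of $F$ are $s_\pm:=-i\xi/2\pm\sqrt{1-\xi^2/4}$. They lie on $\T$ if $|\xi|<2$. For $\xi>2$ they lie on the negative imaginary axis, and we label them so that $|s_+|<1<|s_-|$.

\begin{definition}\label{reg}
A real number $\xi\ne\pm2$ is \emph{regular} if $a\bar a$ is different from $0$ and $1$ at both $s_+$ and $s_-$. For data in class {\rm(B)} but not in class {\rm(A)} we also require $|\xi|<2$.
\end{definition}

By \eqref{2.3}, $\xi=0$ is not regular. Suppose that $a\bar a\equiv1$ in class (A). Then $a=\bar a=1$ by Liouville's theorem, and $b\equiv0$ or $\bar b\equiv0$. Hence $Y$ is triangular, and $r\equiv0$ or $q\equiv0$. Apart from this linear case, the nonregular values form a discrete set, which is finite for finitely supported data.

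We fix a regular $\xi_0>-2$ and let $\xi$ vary in a small interval $\mathcal I$ around $\xi_0$. The contours below depend smoothly on $\xi$, and all estimates are uniform on $\mathcal I$. The letters $c,C$ denote positive constants, and $f\asymp g$ means that $|f/g|$ is bounded above and below by such constants. We let
\[
\eps:=t^{-1/2}\log t.
\]

Suppose first that $|\xi_0|<2$. We enclose each of the two arcs of $\T$ between $s_-$ and $s_+$ in a lens. The boundaries of the lenses are straight near $s_\pm$ and meet $\T$ there at the angle $\pi/4$. The \emph{upper lens} contains $i$, and the \emph{lower lens} contains $-i$. We take them so thin that their closures contain no bound state and that, by \eqref{3.1},
\begin{equation}\label{3.2}
\re F(w)\le-c\,\dist(w,\T)\,\dist(w,\{s_+,s_-\})
\end{equation}
in the inner half of the upper lens and the outer half of the lower lens, with the same bound for $-\re F$ in the other two halves.

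Let $\Sigma_1$ and $\Sigma_2$ be the inner and outer boundaries of the lower lens, oriented from $s_-$ to $s_+$. Choose any continuous branches of $\log a$ on $\Sigma_1$ and of $\log\bar a$ on $\Sigma_2$, and let
\begin{equation}\label{3.3}
\begin{gathered}
\delta(w):=\exp\left(\frac1{2\pi i}\int_{\Sigma_1}\frac{\log a(z)}{z-w}\,dz+\frac1{2\pi i}\int_{\Sigma_2}\frac{\log\bar a(z)}{z-w}\,dz\right),\\
\kappa_\pm:=\pm\frac{\log a(s_\pm)+\log\bar a(s_\pm)}{2\pi i}.
\end{gathered}
\end{equation}
Regularity implies that $\kappa_\pm\notin\Z$. The \emph{nodes} are the points $s_\pm$ and all the bound states.

Suppose next that $\xi_0>2$. We then use the circles $|w|=|s_\pm|$ and let $\delta:=1$ and $\kappa_\pm:=0$. If a bound state lies on one of these circles when $\xi=\xi_0$, we indent that circle slightly so that the bound state lies in the annulus between them. By \eqref{3.1},
\begin{equation}\label{3.4}
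\pm\re\big(F(w)-F(s_\pm)\big)\le-c\,|w-s_\pm|^2
\end{equation}
on the contour through $s_\pm$. The nodes are now $s_\pm$ and the bound states not in the annulus. We note for later use that $\re F$ has the sign of $\log|w|$ when $|s_+|\le|w|\le|s_-|$.

In both cases a node off $\T$ is called inner or outer according to its side of $\T$.

\begin{definition}\label{charge}
A \emph{charge vector} is a family $k=(k_p)$ of integers, indexed by the nodes, with $\sum_pk_p=0$. We require $k_p\ge0$ at inner nodes, $k_p\le0$ at outer nodes, and $|k_p|\le m_p$ at bound states. For a charge vector we let
\[
d(w):=\delta(w)\prod_p(w-p)^{k_p}.
\]
\end{definition}

Given $k$, we attach two numbers $A_p$ and $B_p$ to each node. First let $p\notin\T$. Put $(\sigma,R_p):=(1,R)$ if $p$ is inner and $(\sigma,R_p):=(-1,\bar R)$ if $p$ is outer, and let $d_p:=\lim_{w\to p}(w-p)^{-k_p}d(w)$. If $p$ is a bound state, write $m=m_p$ and $c_p:=\lim_{w\to p}(w-p)^mR_p(w)$, and let
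\begin{equation}\label{3.5}
h_j:=\frac{(-1)^jj!}{(m-1-j)!}\,c_pE(p)^\sigma\big(\sigma tF'(p)\big)^{m-1-2j}\quad(0\le j<m),\qquad h_m:=0.
\end{equation}
If $p$ is a stationary point, let
\begin{equation}\label{3.6}
h_j:=\frac{i\sigma\,j!}{\sqrt{2\pi}}\,R_p(p)E(p)^\sigma\big(t|F''(p)|\big)^{-j-1/2}\qquad(j\ge0).
\end{equation}
With $j=|k_p|$ and the convention $1/h_{-1}=0$, we define
\begin{equation}\label{3.7}
(A_p,B_p):=\begin{cases}
\big(d_p^{-2}/h_{j-1},\ d_p^2h_j\big),&p\text{ inner},\\[1mm]
\big(d_p^{-2}h_j,\ d_p^2/h_{j-1}\big),&p\text{ outer}.
\end{cases}
\end{equation}

Now let $p=s_\pm\in\T$, for which we use the subscript $\pm$. We put
\begin{gather*}
x_\pm:=\kappa_\pm+k_\pm,\qquad \tau:=t\sqrt{4-\xi^2},\qquad \omega_\pm:=s_\pm e^{\pm3\pi i/4},\\
d_\pm:=\lim_{u\downarrow0}u^{-x_\pm}d(s_\pm+u\omega_\pm),
\end{gather*}
and we define
\begin{equation}\label{3.8}
B_\pm:=\pm\frac{i\omega_\pm\Gamma(x_\pm+1)}{\sqrt{2\pi}}\,R(s_\pm)E(s_\pm)\,d_\pm^2\,\tau^{-x_\pm-1/2},\qquad
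A_\pm:=\frac{x_\pm\omega_\pm^2}{\tau B_\pm}.
\end{equation}
For bounded $k$ we have $A_pB_p=O(1/t)$ at every node. We let
\[
\alpha:=\max_p|A_p|,\qquad \beta:=\max_p|B_p|.
\]

Finally, let $A:=\diag(A_p)$ and $B:=\diag(B_p)$. Let $K$ be the matrix with entries $1/(p-p')$ for $p\ne p'$ and with zero diagonal. Let $\mathbf 1$ be the column of ones and $\mathbf c(w)$ the row with entries $1/(w-p)$. We define $\Delta:=\det(I-KAKB)$ and, when $\Delta\ne0$, the $2\times2$ matrix $N(w)$ with entries
\begin{equation}\label{3.9}
\begin{aligned}
N_{11}&:=1+\mathbf cBKA(I-KBKA)^{-1}\mathbf 1,& N_{12}&:=\mathbf cA(I-KBKA)^{-1}\mathbf 1,\\
N_{22}&:=1+\mathbf cAKB(I-KAKB)^{-1}\mathbf 1,& N_{21}&:=\mathbf cB(I-KAKB)^{-1}\mathbf 1.
\end{aligned}
\end{equation}
We also let $W:=[N(0)e_1,N(1)e_2]$. The expressions \eqref{3.9} have the form of a reflectionless solution with simple poles at the nodes, although some of these poles move with $\xi$ and may lie on $\T$.

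\begin{theorem}\label{main}
Assume that the initial data belong to class {\rm(A)} or {\rm(B)}, and that $\xi_0>-2$ is regular. Then there is an interval $\mathcal I$ around $\xi_0$ for which we have the following:
\begin{enumerate}
\item[\rm(a)] There is a constant $C_0$ such that, for all large $t$ and all $n$ with $n/t\in\mathcal I$, some charge vector satisfies
\begin{equation}\label{3.10}
\max_p|k_p|\le C_0,\qquad \alpha\beta\le C_0.
\end{equation}
\item[\rm(b)] Let $C_0$ and $\eta$ be any positive numbers. Suppose that $t$ is sufficiently large, $n/t\in\mathcal I$, $k$ satisfies \eqref{3.10}, and
\begin{equation}\label{3.11}
\min\big\{|\Delta|,\ |N_{11}(0)|,\ |N_{22}(1)|,\ |W|\big\}\ge\eta.
\end{equation}
Then $t$ is not a pole of $q_{n-1}$ or $r_n$, and uniformly in $n$ we have
\begin{equation}\label{3.12}
\begin{aligned}
q_{n-1}(t)&=d(1)^2\,\frac{W\,N_{12}(1)}{N_{11}(0)}+O(\eps\alpha),\\
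r_n(t)&=-\frac1{d(1)^2}\,\frac{N_{21}(0)}{W\,N_{22}(1)}+O(\eps\beta).
\end{aligned}
\end{equation}
\end{enumerate}
\end{theorem}

The numbers $\alpha$ and $\beta$ are the natural scales of the two leading terms, and either of them may be very large. The condition \eqref{3.11} holds automatically, with $\eta=1/2$, when $\alpha\beta$ is small. The rays $\xi_0<-2$ are covered by Proposition~\ref{refl}.

\section{The deformation and the local problems}
\label{sec4}

In this section we move the jumps to the contours of Section~\ref{sec3} and solve the resulting problem near each node. The charge vector is assumed to be bounded.

We define $\hat Y$ to be $Y_{\rm in}$ in the region containing $0$ and $Y_{\rm out}$ in the region containing $\infty$. In the upper lens, or in the annulus if $\xi_0>2$, we let $\hat Y$ be the left-hand side of \eqref{2.4} for $|w|<1$ and its right-hand side for $|w|>1$. In the lower lens we let
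\[
\hat Y:=Y_{\rm in}\begin{bmatrix}a&\bar b/E\\0&1/a\end{bmatrix}\quad(|w|<1),\qquad
\hat Y:=Y_{\rm out}\begin{bmatrix}1/\bar a&0\\bE&\bar a\end{bmatrix}\quad(|w|>1).
\]
On $\T$ both of these equal the common value in \eqref{2.4} multiplied on the right by $\left[\begin{smallmatrix}a&\bar b/E\\bE&\bar a\end{smallmatrix}\right]$. In class (A), therefore, $\hat Y$ is holomorphic in the lenses and in the annulus, even at spectral singularities.

In class (B) we first extend $b$ and $\bar b$ smoothly to a neighborhood of $\T$, so that their $\bar\partial$-derivatives vanish to infinite order on $\T$. Then $\hat Y$ is continuous in each lens but not holomorphic. We ignore its $\bar\partial$-derivative until the end of Section~\ref{sec5}.

Let
\begin{equation}\label{4.1}
Z:=\hat Yd^{\sigma_3}.
\end{equation}
Since the charges sum to zero, $Z(\infty)=I$. By \eqref{3.3}, all jumps of $Z$ are triangular with ones on the diagonal. They are lower triangular on the inner boundary of the upper lens and the outer boundary of the lower lens, or on the inner circle if $\xi_0>2$. There the off-diagonal entry is $bEd^2$ times a smooth function independent of $t$. On the remaining contours they are upper triangular, with $\bar bE^{-1}d^{-2}$ in place of $bEd^2$. At a node we impose on $Zd^{-\sigma_3}$ the condition satisfied by $\hat Y$. This is the pole condition at a bound state, and the existence of $L^2$ boundary values near a stationary point. Conversely, any $Z$ with these properties gives a solution $Y$, because an isolated singularity at $s_\pm$ with $L^2$ boundary values is removable.

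Let $U_p$ be small disjoint discs of a fixed radius centered at the nodes.

\begin{proposition}\label{local}
For each node $p$ and all large $t$ there is a matrix $P_p$ of determinant $1$ that satisfies in $U_p$ the jump and singularity conditions of $Z$. Uniformly on $\partial U_p$ it has the form
\begin{equation}\label{4.2}
P_p(w)=\begin{bmatrix}1+O(\eps)&\dfrac{A_p\,(1+O(\eps))}{w-p}\\[3mm]\dfrac{B_p\,(1+O(\eps))}{w-p}&1+O(\eps)\end{bmatrix}.
\end{equation}
\end{proposition}

\begin{proof}
\emph{Nodes off $\T$.} Let $p$ be inner, write $k=k_p$, and let $\Omega:=REd^2(w-p)^{-2k}$. Define a linear functional and a scale $\Lambda$ by
\begin{alignat*}{3}
\mathcal L(f)&:=\operatorname*{Res}_{z=p}f(z)\Omega(z),&\quad \Lambda&:=tF'(p),&\quad&\text{at a bound state},\\
\mathcal L(f)&:=-\frac1{2\pi i}\int f(z)\Omega(z)\,dz,&\quad \Lambda&:=\big(t|F''(p)|\big)^{1/2},&\quad&\text{at }p=s_+.
\end{alignat*}
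The integral runs counterclockwise over the part of the contour in the disc with twice the radius of $U_p$. Regularity gives $F'(p)\ne0$ at a bound state, and $F''(s_+)<0$. Let $\mathcal Cf(w):=\mathcal L\big(f(z)/(w-z)\big)$. In the first case $\mathcal Cf$ is the principal part of $f\Omega$ at $p$, and in the second it has the jump $f\Omega$. Hence, for a polynomial $f$, the row $(\mathcal Cf,f)$ satisfies the local condition on the rows of $Z(w-p)^{-k\sigma_3}$. So does the row $(1,0)$.

Taylor expansion in the first case, and Laplace's method with \eqref{3.4} in the second, give
\[
\mathcal L\big(\Lambda^j(z-p)^j\big)=d_p^2h_0\big(\mu_j+O(|\Lambda|^{-1})\big).
\]
At a bound state of multiplicity $m$ we have $\mu_j=(m-1)!/(m-1-j)!$, which is read as zero for $j\ge m$. At $s_+$ the $\mu_j$ are the moments of the standard Gaussian measure. The Hankel determinant $\det[\mu_{i+j}]_{i,j=0}^{l-1}$ equals, respectively,
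\[
\prod_{j=0}^{l-1}\frac{(-1)^jj!\,(m-1)!}{(m-1-j)!}\quad(l\le m),\qquad\qquad \prod_{j=0}^{l-1}j!.
\]
For the first formula, multiply the $i$th row by $(m-1-i)!/(m-1)!$ to get a Vandermonde determinant in the numbers $m-1-i$. The second is the classical formula for Hermite polynomials.

These determinants are nonzero. So for large $t$ the monic orthogonal polynomials $\pi_j$ of $\mathcal L$ exist for $j\le k$. The coefficient of $(z-p)^i$ in $\pi_j$ is $O(|\Lambda|^{i-j})$, and
\[
H_j:=\mathcal L(\pi_j^2)=d_p^2h_j\big(1+O(|\Lambda|^{-1})\big).
\]
At a bound state we have exactly $\pi_m=(z-p)^m$, $H_m=0$, and $\mathcal C\pi_m=0$. Orthogonality gives
\[
(w-p)^{j+1}\,\mathcal C\pi_j(w)=H_j+\mathcal L\left(\frac{\pi_j(z)(z-p)^{j+1}}{w-z}\right).
\]
On $\partial U_p$ we have $\mathcal L\big((z-p)^i/(w-z)\big)=O(|h_0||\Lambda|^{-i})$. To see this when $w$ is near the contour, move the contour slightly; the integrand is analytic there and exponentially smaller than $h_0$. The last term above is therefore $O(|H_j|/|\Lambda|)$. We now take
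\[
P_p:=\begin{bmatrix}\mathcal C\pi_{k-1}/H_{k-1}&\pi_{k-1}/H_{k-1}\\ \mathcal C\pi_k&\pi_k\end{bmatrix}(w-p)^{k\sigma_3},
\]
with the first row replaced by $(1,0)$ when $k=0$. Its determinant is entire and tends to $1$ at infinity, and the estimates above give \eqref{4.2}.

For an outer node we interchange the two rows and the two columns. This replaces $R,E,d,k$ by $\bar R,1/E,1/d,-k$. It also reverses the sign of the integral functional, since the annulus lies inside the outer circle. This accounts for $\sigma$ in \eqref{3.5} and \eqref{3.6}.

\medskip
\emph{Nodes on $\T$.} Let $p=s=s_\pm$ and drop the subscript. In the variable $\zeta:=\sqrt\tau\,(w-s)/\omega$ we have
\[
t\big(F(w)-F(s)\big)=-\zeta^2/2+O\big(t^{-1/2}|\zeta|^3\big).
\]
The four contours become the coordinate half-axes, the positive real one being the inner boundary of the upper lens. Let $\zeta^x$ be the principal branch. By the endpoint behavior of the Cauchy integrals in \eqref{3.3}, $d/\zeta^x$ has a nonzero limit at $s$ in each quadrant, with relative error $O\big(|w-s|\log(1/|w-s|)\big)$. Along the positive axis that limit is $d_\pm\tau^{-x/2}$. Put
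\[
\varrho:=\pm R(s)E(s)d_\pm^2\tau^{-x},\qquad G:=\diag(1,\varrho),\qquad \tilde Z:=G^{-1}ZG\,\zeta^{-x\sigma_3}.
\]
Crossing the half-axes counterclockwise, the jumps of $\tilde Z$ are alternately lower and upper triangular. They have ones on the diagonal, except for a constant diagonal factor on the negative axis that comes from $\zeta^{-x\sigma_3}$. They have limits at $s$, and the limit on the positive axis is $\Lo(1)$. The product of the four limits is $I$, since this is true of the jumps of $\hat Y$ by \eqref{2.2}.

These facts determine all four limits from $x$. Indeed, if $c_0\ne0$, the equation $\Lo(c_0)\Up(c_1)\Lo(c_2)\Up(c_3)=\diag(\lambda,1/\lambda)$ forces
\begin{equation}\label{4.3}
1+c_0c_1=1/\lambda,\qquad c_2=-\lambda c_0,\qquad c_3=-c_1/\lambda.
\end{equation}

Let $D_\nu$ be the parabolic cylinder function and $\gamma_x:=i\Gamma(x+1)/\sqrt{2\pi}$. In the next display only, the upper and lower signs refer to $\im\zeta>0$ and $\im\zeta<0$. We define
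\[
g_x:=e^{\mp i\pi x/2-\zeta^2/4}D_{-x}(\mp i\zeta),\qquad
f_x:=\begin{cases}e^{\zeta^2/4}D_x(\zeta),&\re\zeta>0,\\ e^{\pm i\pi x+\zeta^2/4}D_x(-\zeta),&\re\zeta<0,\end{cases}
\]
and then
\[
\Pi:=\begin{bmatrix}g_x&f_{x-1}/\gamma_{x-1}\\ \gamma_xg_{x+1}&f_x\end{bmatrix}.
\]
We use the recurrence relations, asymptotics, and connection formula for $D_\nu$, which hold for all complex $\nu$ \cite[Chapter 12]{DLMF}. In each quadrant $\Psi:=\Pi e^{\zeta^2\sigma_3/4}$ satisfies
\[
\Psi'=\begin{bmatrix}\zeta/2&-1/\gamma_{x-1}\\ \gamma_x&-\zeta/2\end{bmatrix}\Psi,
\]
and as $\zeta\to\infty$ we have
\begin{equation}\label{4.4}
\Pi\zeta^{x\sigma_3}=I+\zeta^{-1}\big(e_{12}/\gamma_{x-1}+\gamma_xe_{21}\big)+O(\zeta^{-2}).
\end{equation}
Thus $\det\Pi=1$, and the jumps of $\Psi$ are constant with product $I$. Adjacent quadrants share a column, up to the factor $e^{2\pi ix}$ on the negative axis. Hence the jumps of $\Pi$ have the same triangular structure and diagonal parts as those of $\tilde Z$. The connection formula says that the upper value of $g_x$ minus its lower value on the positive axis is $e^{-\zeta^2/2}f_{x-1}/\gamma_{x-1}$. So the jump of $\Pi$ there is $\Lo(e^{-\zeta^2/2})$. By \eqref{4.3}, the jumps of $\Pi$ and $\tilde Z$ agree at $\zeta=0$.

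It follows that, on the half-axes within twice the radius of $U_p$, the two sets of jumps differ by $O(\eps e^{-|\zeta|^2/5})$. Since $\Pi^{\pm1}$ grow at most polynomially, $S\Pi$ has the jumps of $\tilde Z$ there provided that $S$ has certain jumps of determinant $1$ and of the form $I+O(\eps e^{-|\zeta|^2/6})$. This small-norm problem has a solution with $S(\infty)=I$, $\det S=1$, and
\begin{equation}\label{4.5}
\|S-I\|_{L^2(|d\zeta|)}=O(\eps)
\end{equation}
for its boundary values.

On $\partial U_p$ we have $|\zeta|\asymp t^{1/2}$. In the Cauchy integral for $S-I$, the part of the contour within half the radius of $U_p$ thus contributes $O(\eps t^{-1/2})$. On the rest the jump is $I+O(e^{-ct})$ in $C^1$. Multiply the integral equation by a cutoff supported near $\partial U_p$, whose commutator with the Cauchy operator is smoothing. This shows that the boundary values of $S$ are bounded in $H^1$ there, so the rest contributes $O(e^{-ct})$ uniformly up to the contour. Therefore
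\begin{equation}\label{4.6}
P_p:=G\,S\,\Pi\,\zeta^{x\sigma_3}G^{-1}
\end{equation}
satisfies the local conditions, and on $\partial U_p$ we have
\begin{equation}\label{4.7}
G^{-1}P_pG=I+\zeta^{-1}\big(e_{12}/\gamma_{x-1}+\gamma_xe_{21}\big)+O(\eps t^{-1/2}).
\end{equation}
By \eqref{3.8}, $B_p=\varrho\gamma_x\omega/\sqrt\tau$ and $A_p=\omega/(\varrho\gamma_{x-1}\sqrt\tau)$. Since $x$ stays away from the integers, \eqref{4.7} gives \eqref{4.2}.
\end{proof}

The proof of \eqref{4.5}--\eqref{4.7} used only that $a,\bar a,b$ are nonzero at $s$ and that $x$ stays in a compact set containing no negative integer. We will use this in Section~\ref{sec7} at a point where $\bar b(s)=0$.

\section{The proof of the asymptotic formula}
\label{sec5}

In this section we first choose the charges and then join the local solutions.

\begin{proof}[Proof of Theorem~\ref{main}(a)]
If $j$ and $j+1$ are both allowed values of $k_p$, let
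\[
\ell_p(j):=t\re F(p)+(\log t)\cdot\begin{cases}
m_p-1-2j,&p\text{ an inner bound state},\\
-m_p-1-2j,&p\text{ an outer bound state},\\
-j-\re\kappa_\pm-\frac12,&p=s_\pm.
\end{cases}
\]
For bounded $k$, \eqref{3.5}--\eqref{3.8} show that
\begin{equation}\label{5.1}
B_p\asymp e^{\ell_p(k_p)},\qquad A_p\asymp e^{-\ell_p(k_p-1)},
\end{equation}
except that $B_p=0$ when $k_p$ cannot be raised and $A_p=0$ when it cannot be lowered.

Choose functions $\mathcal H_p$ with $\mathcal H_p(j+1)-\mathcal H_p(j)=\ell_p(j)$. For $p=s_\pm$ these are strictly concave quadratics, and the other charges have finite ranges. Hence $\sum_p\mathcal H_p(k_p)$ attains a maximum over all charge vectors. Moving one unit of charge from $p'$ to $p$ shows that a maximizer satisfies
\begin{equation}\label{5.2}
\ell_p(k_p)\le\ell_{p'}(k_{p'}-1)
\end{equation}
whenever both sides are defined. This also holds for $p=p'$, because $\ell_p$ is decreasing.

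The sum $k_++k_-$ is bounded by the total multiplicity of the bound states. If $|\xi_0|<2$, then \eqref{5.2} gives $|\re(x_+-x_-)|\le1$, so $k$ is bounded. If $\xi_0>2$ and both $k_\pm$ were nonzero, we would have $\ell_{s_-}(k_-)>0>\ell_{s_+}(k_+-1)$, contrary to \eqref{5.2}. So $k$ is bounded in this case too. Now \eqref{5.1} and \eqref{5.2} give $\alpha\beta\le C_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(b)]
We take the discs so small that their closures exclude $0$ and $1$. We seek $Z$ in the form $XP_p$ in $U_p$ and $X$ elsewhere. Then $X$ is to be holomorphic in the discs, have the jump $P_p$ on $\partial U_p$, and have the jumps of $Z$ outside the discs.

Outside the discs, the lower triangular jumps are $\Lo(O(e^{-ct}\beta))$ and the upper triangular ones are $\Up(O(e^{-ct}\alpha))$. For $|\xi_0|<2$ this follows from \eqref{3.2} and $\alpha,\beta\ge t^{-C}$. For $\xi_0>2$ it follows from \eqref{3.4} and the bounds $\beta\ge t^{-C}|E(s_+)|$ and $\alpha\ge t^{-C}|E(s_-)|^{-1}$.

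Conjugation by the constant matrix $\diag(\mu,1)$ divides all $(1,2)$ entries by $\mu$ and multiplies all $(2,1)$ entries by $\mu$. It preserves \eqref{3.9}, \eqref{3.11}, \eqref{4.2}, and the estimates just stated, once $(A,B)$ is replaced by $(A/\mu,\mu B)$. We perform this conjugation with $\mu=\alpha$ or with $\mu=1/\beta$. By \eqref{3.10}, in either case all $A_p$ and $B_p$ become bounded.

At each node the smaller of $A_p,B_p$ in modulus is now $O(t^{-1/2})$. Replace it by zero, and mark the resulting quantities with the superscript $0$. Then $\Delta^0=\Delta+O(t^{-1/2})$, and away from the nodes $N^0=N+O(t^{-1/2})$ is bounded. Let
\[
P_p^0:=I+\frac{A_p^0e_{12}+B_p^0e_{21}}{w-p},
\]
so that $P_p=P_p^0+O(\eps)$ on $\partial U_p$. The formulas \eqref{3.9} say that
\[
N^0(w)=I+\sum_p\frac{(B_p^0\mathbf v_p,\ A_p^0\mathbf u_p)}{w-p},
\]
where the column vectors $\mathbf u_p,\mathbf v_p$ solve
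\[
\mathbf u_p=e_1+\sum_{p'\ne p}\frac{B_{p'}^0\mathbf v_{p'}}{p-p'},\qquad
\mathbf v_p=e_2+\sum_{p'\ne p}\frac{A_{p'}^0\mathbf u_{p'}}{p-p'}.
\]
Since $A_p^0B_p^0=0$, these equations imply that $N^0(P_p^0)^{-1}$ is holomorphic at $p$. In particular, $\det N^0=1$.

Let $X^0$ equal $N^0(P_p^0)^{-1}$ in $U_p$ and $N^0$ elsewhere. The jumps required of $X(X^0)^{-1}$ are $I+O(\eps)$ on a contour whose shape does not degenerate. This small-norm problem is solvable, and its solution is $I+O(\eps)$ at $0$ and $1$. Thus $Z$ exists, and after the conjugation $Z=N+O(\eps)$ at those two points. Undoing the conjugation with $\mu=\alpha$ controls the $(1,2)$ entry, and undoing it with $\mu=1/\beta$ controls the $(2,1)$ entry. At $w=0$ and $w=1$ we obtain
\begin{equation}\label{5.3}
Z=N+\begin{bmatrix}O(\eps)&O(\eps\alpha)\\O(\eps\beta)&O(\eps)\end{bmatrix}.
\end{equation}

In class (B) we must restore the $\bar\partial$-derivative. The true $Z$ is to satisfy $\bar\partial Z=ZJ$, where $J$ is supported in the lenses. Its only nonzero entry is a bounded multiple of $(\bar\partial b)Ed^2$ or of $(\bar\partial\bar b)E^{-1}d^{-2}$. Let $u:=\dist(w,\T)$. By \eqref{3.2} the exponential is at most $e^{-ctu^2}$, while $|d|^{\pm2}\le Cu^{-C}$. Hence $J=O(t^{-j}u^j)$ for every $j$.

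Let $Z^0$ be the piecewise holomorphic solution constructed above. Both small-norm problems, the one for $S$ and the one for $X(X^0)^{-1}$, can be solved in $L^{16}$. H\"older's inequality then gives $|Z^0|\le t^Cu^{-C}\tilde u^{-1/8}$ in the lenses, where $\tilde u$ is the distance to the contours and the circles $\partial U_p$. Thus $Z^0J(Z^0)^{-1}$ is $O(t^{-j})$ in $L^3(\C)$ for every $j$. A Neumann series for the solid Cauchy transform solves
\[
\bar\partial\Xi=\Xi\,Z^0J(Z^0)^{-1},\qquad \Xi(\infty)=I,
\]
with $\Xi$ continuous and $\Xi=I+O(t^{-j})$ uniformly. We take $Z=\Xi Z^0$. Here $\alpha$ and $\beta$ lie between $t^{-C}$ and $t^C$, so \eqref{5.3} remains valid.

Finally, \eqref{2.3} and \eqref{4.1} give $\mathbf x=Z(0)e_1/d(0)$ and $\mathbf y=d(1)Z(1)e_2$, whichever region contains $w=1$. We also have $d(1)\asymp1$. Substituting \eqref{5.3} in \eqref{2.5} and using \eqref{3.11}, we obtain \eqref{3.12}.
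\end{proof}

\section{The radiation, the fronts, and the solitons}
\label{sec6}

In this section we evaluate \eqref{3.12} in its principal cases. For $|\xi|<2$ we define
\[
Q(\xi):=\sum_{\substack{p\text{ inner}\\v_p>\xi}}m_p-\sum_{\substack{p\text{ outer}\\v_p>\xi}}m_p,\qquad
\Theta(\xi):=\re(\kappa_+-\kappa_-),
\]
where the sums run over bound states. A change of branches in \eqref{3.3} changes $\Theta$ by an even integer. Without spectral singularities, $2\pi\Theta=\arg a\bar a(s_+)+\arg a\bar a(s_-)$, the argument being continuous along the lower arc.

Suppose that $\xi_0\in(-2,2)$ is regular and is not a velocity. We call a charge vector \emph{saturated} at $\xi_0$ if $|k_p|=m_p$ for the bound states with $v_p>\xi_0$ and $k_p=0$ for the other bound states. For such a vector the coefficients of the bound states are exponentially small, and
\begin{equation}\label{6.1}
k_++k_-=-Q,\qquad A_\pm\asymp t^{\re x_\pm-1/2},\qquad B_\pm\asymp t^{-\re x_\pm-1/2}.
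\end{equation}
As $k$ runs through the saturated vectors, $\re(x_+-x_-)$ runs through $\Theta+Q+2\Z$.

\begin{theorem}\label{rad}
Assume that the initial data belong to class {\rm(A)} or {\rm(B)}. Assume further that $\xi_0\in(-2,2)$ is regular and is not a velocity, and that $\Theta(\xi_0)+Q(\xi_0)$ is not an odd integer. Let $k$ be the unique saturated vector with $|\re(x_+-x_-)|<1$. Then, uniformly for $n/t$ near $\xi_0$,
\begin{align*}
q_{n-1}&=d(1)^2\left(\frac{A_+}{1-s_+}+\frac{A_-}{1-s_-}\right)+O(t^{-c}\alpha),\\
r_n&=\frac1{d(1)^2}\left(\frac{B_+}{s_+}+\frac{B_-}{s_-}\right)+O(t^{-c}\beta).
\end{align*}
In particular $q_{n-1}r_n\to0$. If $\Theta(\xi_0)\notin\Z$, then
\begin{equation}\label{6.2}
q_{n-1}\asymp t^{\max\re x_\pm-1/2},\qquad r_n\asymp t^{-\min\re x_\pm-1/2}.
\end{equation}
\end{theorem}

\begin{proof}
By \eqref{6.1} we have $\alpha\beta=O(t^{-c})$. Hence $\Delta$, $W$, $N_{11}$, $N_{22}$, and the inverse matrices in \eqref{3.9} differ from the identity by $O(t^{-c})$. The formulas now follow from \eqref{3.12}. If $\Theta\notin\Z$, then $\re x_+\ne\re x_-$, so one of the two waves dominates in each formula.
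\end{proof}

The next theorem describes three kinds of rays on which $q_{n-1}r_n$ does not decay. Across each of them one unit of charge moves from a node $p$ to a node $p'$.

\begin{theorem}\label{sol}
Assume that the initial data belong to class {\rm(A)} or {\rm(B)}, that $\xi_0$ is regular, and that we are in one of the following cases:
\begin{enumerate}
\item[\rm(a)] We have $|\xi_0|<2$, $\xi_0$ is not a velocity, and $\Theta(\xi_0)+Q(\xi_0)$ is an odd integer. Let $k$ be the saturated vector with $\re(x_+-x_-)=1$ at $\xi_0$, and let $(p,p'):=(s_+,s_-)$.
\item[\rm(b)] We have $|\xi_0|<2$ and $\Theta(\xi_0)\notin\Z$, and $\xi_0$ is the velocity of exactly one bound state $w_1$, which is simple. Let $k$ be the vector of Theorem~\ref{rad} for the rays just to the right of $\xi_0$. If $w_1$ is inner, let $p':=w_1$ and let $p$ be the stationary point with the larger $\re x_\pm$. If $w_1$ is outer, let $p:=w_1$ and let $p'$ be the stationary point with the smaller $\re x_\pm$.
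\item[\rm(c)] There is exactly one bound state $w_1$. It is simple and has velocity $v>2$. The number $\xi_0$ is the unique solution in $(2,v)$ of $\re F(w_1)=\re F(s)$, where $s$ is the stationary point on the other side of $\T$ from $w_1$. Let $k:=0$, and let $p$ be the outer and $p'$ the inner of the two points $w_1,s$.
\end{enumerate}
Let $\chi:=A_pB_{p'}/(p-p')^2$. Then
\begin{equation}\label{6.3}
q_{n-1}r_n=\frac{(p-p')^2\,\chi}{(p'+p\chi)\big(1-p+(1-p')\chi\big)}+O(t^{-c}),
\end{equation}
uniformly for $n/t$ near $\xi_0$, as long as $\chi$ stays a fixed distance from the four points
\begin{equation}\label{6.4}
-1,\qquad -\frac{p'}p,\qquad -\frac{1-p}{1-p'},\qquad -\frac{p'(1-p)}{p(1-p')}.
\end{equation}
\end{theorem}

\begin{proof}
Let $k'$ be obtained from $k$ by lowering $k_p$ and raising $k_{p'}$ by one, and let $A',B'$ be its coefficients. This change multiplies $d$ by $(w-p')/(w-p)$. From \eqref{3.7} and \eqref{3.8} we get $A'_{p'}=(p-p')^2/B_{p'}$ and $B'_p=(p-p')^2/A_p$. So the parameter belonging to $(k',p',p)$ is $1/\chi$. Both \eqref{6.3} and the exclusion of \eqref{6.4} are invariant under $(\chi,p,p')\mapsto(1/\chi,p',p)$. We use $k$ when $|\chi|\le1$ and $k'$ when $|\chi|\ge1$.

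We claim that in the first situation every product $A_iB_j$ other than $A_pB_{p'}$ is $O(t^{-c})$, and that in the second every product $A'_iB'_j$ other than $A'_{p'}B'_p$ is $O(t^{-c})$. In case (a) this follows from \eqref{6.1}.

In case (b), take $w_1$ inner; the other case is symmetric. For both $k$ and $k'$ we have $0<|\re(x_+-x_-)|<1$, so the products involving only stationary points are $O(t^{-c})$. For $k$ we have $A_{w_1}=0$, and $|A_p|$ exceeds the corresponding number at the other stationary point by a factor $t^c$. For $k'$ we have $B'_{w_1}=0$, and the same is true of $|B'_p|$. In the relevant range of $\chi$ all coefficients are $O(t^C)$, while those of the other bound states are exponentially small. This proves the claim in case (b).

In case (c), the function $\re(F(w_1)-F(s))$ of $\xi$ has opposite signs at $2$ and $v$. Its derivative $\log|w_1/s|$ does not vanish, so $\xi_0$ exists and is unique. The point $w_1$ is a node, since $\re F(w_1)$ and $\log|w_1|$ have opposite signs. Apart from the distinguished product and the products $A_iB_i=O(1/t)$, each nonzero product contains the coefficient of the third node, which is the other stationary point. By \eqref{5.1} it is exponentially small. This proves the claim.

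The claim gives \eqref{3.10}. The quantities $\Delta$, $\Delta N_{11}(0)$, $\Delta N_{22}(1)$, and $\Delta^2N_{12}(1)N_{21}(0)$ are polynomials in the products $A_iB_j$. Up to $O(t^{-c})$ we may therefore compute them with $A_p$ and $B_{p'}$ as the only nonzero coefficients. This gives
\begin{gather*}
\Delta=1+\chi,\qquad \Delta N_{11}(0)=1+\frac p{p'}\chi,\qquad \Delta N_{22}(1)=1+\frac{1-p'}{1-p}\chi,\\
\Delta W=1+\frac{p(1-p')}{p'(1-p)}\chi,\qquad \Delta^2N_{12}(1)N_{21}(0)=-\frac{(p-p')^2\chi}{p'(1-p)}.
\end{gather*}
Thus \eqref{3.11} holds away from \eqref{6.4}, and multiplying the two formulas in \eqref{3.12} gives \eqref{6.3}.
\end{proof}

In case (a) we have $\chi\asymp t^{\Theta(\xi)-\Theta(\xi_0)}$. So $\chi\asymp1$ throughout the region $|n-\xi_0t|\le Ct/\log t$, and there \eqref{6.3} is an oscillating front that does not decay.

In case (b), with $w_1$ inner, we have $\chi\asymp t^{\re x_p-1/2}|w_1|^{n-\xi_0t}$. Thus \eqref{6.3} is an exponentially localized soliton centered at
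\[
n=\xi_0t+\frac{1/2-\re x_p}{\log|w_1|}\,\log t+O(1),
\]
and its second spectral parameter $p$ lies on $\T$. In case (c) the soliton is again exponentially localized, but its speed $\xi_0$ is strictly smaller than the velocity of the bound state.

These phenomena occur for very simple data. If only $q_0$ and $r_0$ are nonzero and $\re(q_0r_0)>1/2$, then \eqref{2.6} gives exactly one bound state, $w_1=1-1/(q_0r_0)$. It can be any point of the punctured unit disc.

Next take $a=(2-w)^M$ in \eqref{2.6}. There are no bound states, and every $\xi$ with $0<|\xi|<2$ is regular. Since $(2-s_+)(2-s_-)=3+2i\xi$, we have
\[
\Theta(\xi)=\frac M{2\pi}\arctan\frac{2\xi}3,\qquad
\re(x_++x_-)=\frac M{2\pi}\arg\frac{2-s_+}{2-s_-}.
\]
Fronts are present when $M\ge7$, and their number grows linearly with $M$. By \eqref{6.2}, the growth exponents of these solutions become arbitrarily large as $M\to\infty$.

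\section{The dichotomy between decay and growth}
\label{sec7}

In this section we fix $M\ge1$ and consider the initial data supported in $0\le n\le M$. They form the space $\C^{2M+2}$, on which we use Lebesgue measure. We begin with the properties of almost all such data.

\begin{proposition}\label{gen}
For almost all data supported in $0\le n\le M$ we have the following:
\begin{enumerate}
\item[\rm(a)] There are no spectral singularities, $b\ne0$ on $\T$, and $a\bar a(\pm i)\notin\mathbb R$. The bound states are simple, and their velocities are distinct and different from $\pm2$.
\item[\rm(b)] The curve $a\bar a|_\T$ meets the negative real axis only transversally. No $\xi\in(-2,2)$ has two of these three properties: $a\bar a(s_+)<0$; $a\bar a(s_-)<0$; $\xi$ is a velocity.
\item[\rm(c)] The solution exists in $\ell^1$ and satisfies \eqref{1.2} for all real $t$.
\end{enumerate}
\end{proposition}

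\begin{proof}
The diagonal entries of $L_0\cdots L_M$ are $w^{M+1}\bar a$ and $a$, and its first column is divisible by $w$. So $a$ and $\bar a$ are polynomials in $w$ and $1/w$ of degrees at most $M+1$ and $M$, equal to $1$ at $w=1$. Such pairs form an affine space of dimension $2M+1$, and the pair depends polynomially on the data.

The functions $b,\bar b$ are Laurent polynomials of bounded degree with $b\bar b=a\bar a-1$. If $a\bar a\not\equiv1$, they therefore lie in finitely many one-parameter families. By Theorem~\ref{rec}, the functions $a,\bar a,b,\bar b$ determine admissible data. Hence the generic fiber of our polynomial map has dimension at most $1$, and the map is a submersion almost everywhere. Preimages of null sets are thus null, and it suffices to prove (a) and (b) for almost every pair $(a,\bar a)$.

The zeros of $a$ and $\bar a$ serve as local coordinates, and $v_p$ is a nonconstant real-analytic function of $p$. This gives all of (a) except the assertion about $b$. Fix $\bar a$ without zeros on $\T$. Since $M+1\ge2$, the values of $a$ at two distinct points other than $1$ can be varied independently. So the condition $a\bar a(w)=1$ has real codimension two for each $w\in\T\setminus\{1\}$. The same holds, for each $\xi\ne0$, for the condition that both $a\bar a(s_\pm)$ are negative. The unions over the one real parameter are null, and at $\xi=0$ we have $a\bar a(s_+)=1$. The zero of $a\bar a-1$ at $w=1$ is almost always simple, and by \eqref{2.3} it belongs to $\bar b$. Thus $b\ne0$ on $\T$.

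Transversality in (b) follows from the parametric form of Sard's theorem. Now fix a bound state, and with it $\xi=v_p$ and $s_\pm$. Unless $s_\pm=1$, the value $a\bar a(s_\pm)$ is a nonconstant holomorphic function of another zero of $a$. Hence it is almost never negative. This proves (b).

For (c), take $\rho<1$ so small that $a\ne0$ in $|w|\le\rho$ and $\bar a\ne0$ in $|w|\ge1/\rho$. This can be done locally uniformly in the data. The Riemann--Hilbert problem is equivalent to one without poles, with the jumps $\Lo(RE)$ on $|w|=\rho$ and $\Up(-\bar R/E)$ on $|w|=1/\rho$. These jumps are holomorphic in the data and in $t$.

Consider the pairs of admissible data and real $t$ for which, for some $n$, the problem is unsolvable, or a denominator in \eqref{2.5} vanishes, or \eqref{1.2} fails. They form a countable union of locally real-analytic sets. For fixed $t$, each condition defines a complex-analytic set of data. That set is proper, because the admissible data form a connected set and nothing fails for the zero data. The union therefore has real codimension at least two, and its projection to the space of data is null.

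For data outside this null set, all $q_n,r_n$ are finite and satisfy \eqref{1.2} for every real $t$. As $n\to+\infty$ both jumps are $I+O(\rho^n)$, uniformly for bounded $t$. Hence $q_n$ and $r_n$ decay exponentially, and by Proposition~\ref{refl} the same is true as $n\to-\infty$. On bounded time intervals the solution thus stays in a compact set of admissible pairs in $\ell^1$, which proves (c).
\end{proof}

Our last theorem gives the threshold between uniform decay and growth.

\begin{theorem}\label{dich}
For almost all initial data supported in $0\le n\le M$, the solution to \eqref{1.1} is global, and $\mathcal M(t):=\sup_n\big(|q_n(t)|+|r_n(t)|\big)$ behaves as follows:
\begin{enumerate}
\item[\rm(a)] If there are no bound states and $a\bar a$ takes no negative value on $\T$, then $\mathcal M(t)\to0$ as $t\to+\infty$.
\item[\rm(b)] Otherwise there is $c>0$ such that $\mathcal M(t)\ge t^c$ for all large $t$. If some bound state has $|v_p|>2$, then $\mathcal M(t)\ge e^{ct}$ for all large $t$.
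\end{enumerate}
\end{theorem}

\begin{proof}
We assume the conclusions of Proposition~\ref{gen} and proceed in four steps.

\medskip
\emph{Exponential growth.} By Proposition~\ref{refl} we may suppose that the largest velocity $v$ exceeds $2$. Let $w_1$ be its bound state. Take a regular $\xi_0$ slightly smaller than $v$, and take $k=0$ and $n=\lfloor\xi_0t\rfloor$. Then $w_1$ is a node, and its nonzero coefficient has size $\exp\big(t(v-\xi_0)\big|\log|w_1|\big|\big)$. All other coefficients are $O(e^{-c_1t})$, with $c_1>0$ independent of $\xi_0$ near $v$. Hence $\alpha\beta\to0$ if $\xi_0$ is close enough to $v$. By \eqref{3.12}, $r_n\sim B_{w_1}/w_1$ if $w_1$ is inner, and $q_{n-1}\sim A_{w_1}/(1-w_1)$ if it is outer.

\medskip
\emph{Power growth.} Suppose that all velocities lie in $(-2,2)$ and that the first conclusion of (b) fails. The function $\Theta$ is real analytic on $(-2,2)$. It is not identically an integer, because it tends to $\pi^{-1}\arg a\bar a(-i)$ as $\xi\to2$. So \eqref{6.2} applies for all $\xi$ outside a discrete set, and our supposition forces $|\re x_\pm|\le1/2$ for those $\xi$.

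Let $\vartheta$ be a continuous argument of $a\bar a$ on $\T\setminus\{i\}$, and choose the branches so that $\re\kappa_\pm=\pm\vartheta(s_\pm)/2\pi$. Let $\nu:=(\vartheta-\Arg a\bar a)/2\pi$, where $\Arg$ is the principal value. If neither $a\bar a(s_\pm)$ is negative, the bound $|\re x_\pm|\le1/2$ means that $k_\pm=\mp\nu(s_\pm)$. By \eqref{6.1}, outside a discrete set we get
\[
Q(\xi)=\nu(s_+)-\nu(s_-).
\]
By Proposition~\ref{gen}(b), no two of these three step functions jump at the same point. Hence none of them jumps. But $Q$ jumps at each velocity, $\nu$ jumps wherever $a\bar a<0$, and the points $s_\pm$ sweep out $\T\setminus\{\pm i\}$. So the hypotheses of (a) hold. This proves (b).

\medskip
\emph{Decay inside the cone.} Assume the hypotheses of (a), fix $\eta>0$, and let $|\xi|\le2-\eta$. Choose the holomorphic logarithms of $a$ inside $\T$ and of $\bar a$ outside $\T$ that vanish at $w=1$, and take $k=0$. Then $x_\pm$ stay in a compact subset of the strip $|\re x|<1/2$. Since $b\ne0$ on $\T$, the construction \eqref{4.5}--\eqref{4.7} is valid uniformly in this range, including $\xi=0$. We now allow a disc $U_p$ to contain $w=1$.

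We have $\varrho\asymp t^{-\re x}$, so \eqref{4.7} gives $P_p=I+O(t^{-c})$ on $\partial U_p$. The matrix $X$ of Section~\ref{sec5} therefore solves a small-norm problem, and $Z(0)\to I$. The logarithms in \eqref{3.3} vanish at $z=1$, so $d(1)\asymp1$.

The column $Ze_2$ jumps only across the two arcs carrying upper triangular jumps, and it equals $e_2$ plus the Cauchy integral of its jump. That jump is bounded by $C|\bar bE^{-1}d^{-2}|\,|Ze_1|$. At $w=1$ the factor $\bar b(z)$ cancels the singularity of the kernel $1/(z-1)$, by \eqref{2.3}. (When $n=0$ we let $w\to1$ along $\T$.) The parts of the arcs outside the discs contribute $O(e^{-ct})$. In a disc we have $d\asymp t^{-x/2}\zeta^x$, so by \eqref{4.6} the contribution is at most
\[
Ct^{-1/2}\big(1+t^{\re x}\big)\int|\zeta|^{-\re x}e^{-|\zeta|^2/5}\,|X|\,|S|\,|d\zeta|.
\]
The integral is bounded. Indeed, $X$ is bounded in the inner half of the disc, where we use \eqref{4.5}, $\re x<1/2$, and the Cauchy--Schwarz inequality. In the outer half the Gaussian is exponentially small and the $L^2$ bounds for $X$ and $S$ suffice. Thus $Z(1)e_2\to e_2$. By \eqref{2.5}, $q_{n-1}$ and $r_n$ tend to zero uniformly for $|n|\le(2-\eta)t$.

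\medskip
\emph{Decay near and outside the edges.} By Proposition~\ref{refl} it suffices to consider $n\ge(2-\eta)t$. We call a quantity negligible if the upper limit, as $t\to\infty$, of its supremum over these $n$ tends to zero with $\eta$. Let $\mathcal P_+$ and $\mathcal P_-$ be the projections in $L^2(\T)$ onto the nonnegative and negative powers of $w$. For smooth $g$ let
\[
\mathsf H_g:=\mathcal P_-gE\,\mathcal P_+,\qquad \bar{\mathsf H}_g:=\mathcal P_+gE^{-1}\mathcal P_-.
\]
Since $|E|=1$ on $\T$, $\mathsf H_1$ is a contraction and $\bar{\mathsf H}_1=\mathsf H_1^*$.

Suppose that $g$ is supported where $2\sin\theta\ge-2+2\eta$. For $j\ge0$, the phase in the Fourier coefficient of $gE$ of index $-j$ has derivative $n+j+2t\sin\theta\ge j+\eta t$. Integration by parts shows that this coefficient is $O((j+t)^{-2})$. The complementary arc shrinks to $-i$ as $\eta\to0$. By a partition of unity, for every smooth $g$ the following are negligible:
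\[
\|\mathsf H_g-g(-i)\mathsf H_1\|,\qquad \|\mathcal P_-(gE)\|_2,\qquad \text{the mean of }gE.
\]
By complex conjugation, so are $\|\bar{\mathsf H}_g-g(-i)\mathsf H_1^*\|$ and $\|\mathcal P_+(g/E)\|_2$.

Write the common value in \eqref{2.4} as $(e_1+\mathbf u,\,e_2+\mathbf v)$. The Riemann--Hilbert problem is equivalent to
\[
\mathbf u+\mathsf H_R\mathbf v=-\mathcal P_-(RE)\,e_2,\qquad
\mathbf v+\bar{\mathsf H}_{\bar R}\mathbf u=-\mathcal P_+(\bar R/E)\,e_1.
\]
Our hypothesis says that $R\bar R=1-1/(a\bar a)$ avoids $[1,\infty)$. Since $0\le\mathsf H_1\mathsf H_1^*\le I$, the operator $I-R\bar R(-i)\,\mathsf H_1\mathsf H_1^*$ has a uniformly bounded inverse. So the system is solvable for small $\eta$ and large $t$, and $\|\mathbf u\|_2$ and $\|\mathbf v\|_2$ are negligible.

Now $\mathbf x-e_1$ is the mean of $RE(e_2+\mathbf v)$. By Cauchy's formula, $e_2-\mathbf y$ is the mean of $gE^{-1}(e_1+\mathbf u)$, where $g=w\bar R/(w-1)$ is smooth by \eqref{2.3}. Both are negligible, and by \eqref{2.5} so are $q_{n-1}$ and $r_n$. Combining this with the previous step and letting $\eta\to0$, we obtain (a).
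\end{proof}

Both alternatives occur on sets of positive measure. All sufficiently small data satisfy the hypotheses of (a). The bound state of the one-site example in Section~\ref{sec6} persists under small perturbations, so an open set of data satisfies the hypothesis of (b).

\end{document}
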